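\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\corr}{\operatorname{corr}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Tube}{\operatorname{Tube}}

\title{\bf Partial correlation hypersurfaces and their tubes\\
via one row operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The partial correlation hypersurfaces of a complete directed Gaussian
graphical model are smooth, and the tubes around them have asymptotically
linear volume. Lin, Uhler, Sturmfels and B\"uhlmann established this by
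computer for at most six nodes, and Draisma proved it in general using trek
systems. We derive both assertions, for any number of nodes, from a single
elementary row operation. The same argument gives the leading constants and
Draisma's criterion for graphs that are not complete.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The PC-algorithm \cite{SGS} learns a directed acyclic graph (DAG) by testing
which partial correlations are zero. It can be misled when a partial
correlation is small although the graph does not force it to vanish. The
parameters for which this happens form a tube around an algebraic
hypersurface, and the volume of that tube measures how restrictive the
strong-faithfulness assumption is \cite{URBY}. This paper gives an elementary
treatment of these hypersurfaces and tubes for complete graphs.

We use the model of \cite{LUSB}. Let $G$ be a DAG on $\{1,\ldots,p\}$ with edge
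set $E$, labeled so that $k<l$ for each edge $k\to l$. A parameter vector
$a\in\R^E$ is arranged in a strictly upper triangular matrix $A=(a_{kl})$,
with zeros at the non-edges. The equations $X=A^TX+\epsilon$, where
$\epsilon\sim\mathcal N(0,I)$, define a Gaussian vector whose
\emph{concentration matrix} is the positive definite matrix
\[
K\,=\,(I-A)(I-A)^T .
\]
A \emph{triple} $(i,j,S)$ consists of two nodes $i<j$ and a set $S$ of other
nodes. We write $R$ for the remaining nodes, and $iR$ for the list in which
$i$ is followed by the elements of $R$ in increasing order. The
\emph{partial correlation} of the triple satisfies
\begin{equation}
\label{eq:corr}
|\corr(i,j|S)|\,=\,
\frac{|f|}{\sqrt{\det (K_{iR,iR})\det (K_{jR,jR})}},
\qquad\text{where}\quad f=\det (K_{iR,jR}).
\end{equation}
The \emph{singular locus} $\Sing(f)$ is the set of points in $\R^E$ at which
the polynomial $f$ and all its partial derivatives are zero.

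The parameter space is a compact set $\Omega\subset\R^E$ that is
\emph{semianalytic}: near each point of $\R^E$ it is described by a finite
Boolean combination of real analytic inequalities. The prior is a continuous,
strictly positive density $\varphi$ on $\Omega$. We set
\[
\Tube_{i,j|S}(\lambda)=\{a\in\Omega:|\corr(i,j|S)|\le\lambda\},
\qquad
V_{i,j|S}(\lambda)=\int_{\Tube_{i,j|S}(\lambda)}\varphi(a)\,da .
\]
As in \cite[\S3]{LUSB}, the hypersurface $\{f=0\}$ is assumed to meet the
interior of $\Omega$. This is automatic for the standard choice
$\Omega=[-1,1]^E$, since $f(0)=0$.

\begin{thm}
\label{thm:main}
Let $G$ be the complete DAG on $p\ge2$ nodes, and let $(i,j,S)$ be any triple.
\begin{enumerate}
\item[(a)] The singular locus $\Sing(f)$ is empty.
\item[(b)] As $\lambda\to0$, the ratio $V_{i,j|S}(\lambda)/\lambda$ converges
to a constant $C_{i,j|S}\in(0,\infty)$.
\end{enumerate}
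\end{thm}

For $p\le6$ this is Theorem 4.1 of Lin, Uhler, Sturmfels and B\"uhlmann
\cite{LUSB}, who asked whether the bound on $p$ is needed. They verified (a) by
Gr\"obner basis computations, which place a power of a principal minor in the
Jacobian ideal of $f$. They deduced (b) from the general theory of real log
canonical thresholds. That theory also supplies their asymptotic formula for
arbitrary graphs \cite[Theorem 3.8]{LUSB}, which we neither use nor reprove.

The closest earlier work is that of Draisma \cite{Draisma}. He proved (a) for
all $p$, as a case of a criterion for general DAGs, and relied on \cite{LUSB}
for volumes. His proof starts from the expansion of minors in trek systems
\cite{STD}. It then proceeds through four lemmas, the last of which constructs
a sign-reversing involution. The conclusion is that a particular principal
minor is a polynomial combination of the derivatives of $f$ along edges
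leaving $i$.

We arrive at the same minor directly. Adding a multiple of row $j$ of $I-A$ to
row $i$ preserves the model, and it changes $f$ at a constant positive rate.
This proves (a). The lines traced out by this operation meet each tube in
explicit intervals, and integrating over these lines proves (b). The only
tools are linearity of the determinant, orthogonal projection and basic
integration theory. In particular, no trek expansion and no resolution of
singularities is involved.

Section~\ref{sec:sing} proves (a). Section~\ref{sec:tube} proves (b) and finds
the leading constant for the union of all tubes. In Section~\ref{sec:other} we
extend both arguments to the graphs covered by Draisma's criterion.

\section{The singular locus}
\label{sec:sing}

In this section and the next, $G$ is complete. Thus $I-A$ ranges over all upper
triangular matrices with ones on the diagonal. We denote its rows by
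$u_1,\ldots,u_p$, so that $K_{kl}=\langle u_k,u_l\rangle$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Replace $u_i$ by $u_i+tu_j$, where $t\in\R$. Since $i<j$, the new matrix is
still upper triangular with ones on the diagonal. It therefore comes from a
parameter vector $a^t\in\R^E$, namely
\begin{equation}
\label{eq:flow}
a^t_{ij}=a_{ij}-t,\qquad a^t_{ik}=a_{ik}+t\,a_{jk}\quad\text{for }k>j,
\end{equation}
with all other coordinates unchanged. The matrices $K_{iR,jR}$ and $K_{jR,jR}$
differ only in their first rows, and $u_i$ occurs only in the first row of
$K_{iR,jR}$. Our operation adds to that row $t$ times the first row of
$K_{jR,jR}$. Hence
\begin{equation}
\label{eq:key}
f(a^t)\,=\,f(a)+t\,\det (K_{jR,jR}).
\end{equation}
The coefficient of $t$ is positive because $K$ is positive definite. So $f$ has
a non-zero directional derivative at every point $a\in\R^E$.
\end{proof}

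Differentiating \eqref{eq:key} at $t=0$ gives the ideal membership in closed
form:
\begin{equation}
\label{eq:certificate}
\det (K_{jR,jR})\,=\,-\frac{\partial f}{\partial a_{ij}}
+\sum_{k>j}a_{jk}\,\frac{\partial f}{\partial a_{ik}} .
\end{equation}

\begin{ex}
\label{ex:three}
Let $p=3$ and $(i,j,S)=(1,2,\{3\})$. Then $R=\emptyset$ and
$f=K_{12}=a_{13}a_{23}-a_{12}$. The row operation moves
$(a_{12},a_{13},a_{23})$ to $(a_{12}-t,\,a_{13}+ta_{23},\,a_{23})$. It adds
$t(1+a_{23}^2)=tK_{22}$ to $f$. \qed
\end{ex}

\section{The volume of a tube}
\label{sec:tube}

Each line $t\mapsto a^t$ crosses the hyperplane $B=\{b\in\R^E:b_{ij}=0\}$
exactly once. We use the crossing point and the time $t$ as coordinates.

\begin{lem}
\label{lem:coord}
The map $(b,t)\mapsto b^t$ is a volume-preserving diffeomorphism
$B\times\R\to\R^E$. There are continuous functions $\tau:B\to\R$ and
$w:B\to(0,\infty)$ such that, at the point $b^t$,
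\begin{equation}
\label{eq:cos}
|\corr(i,j|S)|\,=\,\frac{|t-\tau(b)|}{\sqrt{(t-\tau(b))^2+w(b)^2}} .
\end{equation}
\end{lem}

\begin{proof}
The row operation leaves $u_j$ fixed, so $(a^s)^t=a^{s+t}$. The inverse map is
therefore $a\mapsto(a^{a_{ij}},-a_{ij})$. By \eqref{eq:flow}, the Jacobian
matrix is triangular with diagonal entries $\pm1$ if we list the coordinates
$b_{ik}$ last.

Let $v_i,v_j$ be the projections of $u_i,u_j$ onto the orthogonal complement of
$\operatorname{span}\{u_r:r\in R\}$. They are linearly independent and vary
continuously with the parameters. For $k,l\in\{i,j\}$, replacing $u_k,u_l$ by
$v_k,v_l$ amounts to row and column operations that make $K_{kR,lR}$ block
diagonal. Thus $\det(K_{kR,lR})=\langle v_k,v_l\rangle\det(K_{R,R})$, and
\eqref{eq:corr} takes the classical form
\[
|\corr(i,j|S)|\,=\,\frac{|\langle v_i,v_j\rangle|}{\|v_i\|\,\|v_j\|}.
\]
At the point $b$, write $v_i=n-\tau v_j$ with $n\perp v_j$, and put
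$w=\|n\|/\|v_j\|>0$. Passing to $b^t$ fixes $v_j$ and turns $v_i$ into
$n+(t-\tau)v_j$. This gives \eqref{eq:cos}.
\end{proof}

In particular, the hypersurface $\{f=0\}$ consists of the points $b^{\tau(b)}$
with $b\in B$.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $\psi$ equal $\varphi$ on $\Omega$ and zero elsewhere. For $0<\lambda<1$,
put $\mu=\lambda/\sqrt{1-\lambda^2}$. By \eqref{eq:cos}, the inequality
$|\corr(i,j|S)|\le\lambda$ says that $|t-\tau(b)|\le\mu w(b)$. Substituting
$t=\tau(b)+s\mu w(b)$, we obtain the exact formula
\begin{equation}
\label{eq:exact}
\frac{V_{i,j|S}(\lambda)}{\mu}\,=\,
\int_B\int_{-1}^{1}w(b)\,\psi\bigl(b^{\,\tau(b)+s\mu w(b)}\bigr)\,ds\,db .
\end{equation}
The integrand vanishes unless $b$ lies in the compact set
$\{a^{a_{ij}}:a\in\Omega\}$, and there it is bounded independently of $\mu$.

An analytic function of one variable has constant sign just to the right of any
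given point, and also just to the left. Since $\Omega$ is semianalytic, the
indicator of $b^t\in\Omega$ is therefore constant on each side of $t=\tau(b)$,
close to that point. As $\Omega$ is closed and $\varphi$ is continuous, the
one-sided limits $\psi_\pm(b)=\lim_{t\to\tau(b)^\pm}\psi(b^t)$ exist. Now
$\mu/\lambda\to1$, so dominated convergence gives
\begin{equation}
\label{eq:constant}
\lim_{\lambda\to0}\frac{V_{i,j|S}(\lambda)}{\lambda}\,=\,
\int_B w(b)\,\bigl(\psi_+(b)+\psi_-(b)\bigr)\,db\,<\,\infty .
\end{equation}
The points $b$ for which $b^{\tau(b)}$ is interior to $\Omega$ form a non-empty
open set. On that set $\psi_\pm(b)=\varphi(b^{\tau(b)})>0$, so the limit is
positive.
\end{proof}

Formula \eqref{eq:constant} plays the role of \cite[Theorem 8.3]{LUSB}. It
needs no transversality between the hypersurface and the boundary of $\Omega$.

\begin{ex}
We continue Example~\ref{ex:three} with the uniform prior on $[-1,1]^3$. The
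hypersurface consists of the points $(xy,x,y)$. The line through such a point
meets $B$ at $b=(0,\,x(1+y^2),\,y)$. Hence $db=(1+y^2)\,dx\,dy$ and
$w^2=(1+x^2+x^2y^2)/(1+y^2)$, and
\[
C_{1,2|3}\,=\,\frac14\int_{-1}^1\int_{-1}^1
\sqrt{1+y^2}\,\sqrt{1+x^2+x^2y^2}\;dx\,dy\,\approx\,1.37 .
\]
The same triple is treated in \cite[Example 8.4]{LUSB}. The value
$5.48\ldots$ reported there corresponds to our double integral without the
factor $1/4$. \qed
\end{ex}

For a complete DAG, the parameters that violate $\lambda$-strong-faithfulness
form the union of the tubes over all triples. Let $V_G(\lambda)$ be the prior
probability of this union. Its linear growth was noted after
\cite[Theorem 4.1]{LUSB}. Formula \eqref{eq:exact} also identifies the
constant.

\begin{cor}
\label{cor:union}
For the complete DAG $G$ we have
$\lim_{\lambda\to0}V_G(\lambda)/\lambda=\sum_{(i,j,S)}C_{i,j|S}$.
\end{cor}

\begin{proof}
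By inclusion--exclusion, it suffices to show that the tubes of two distinct
triples overlap in a set of volume $o(\lambda)$. Let $f=\det(K_{iR,jR})$ and
$g=\det(K_{kR',lR'})$ be their minors. We first find a point at which exactly
one of $f,g$ vanishes. All parameters not mentioned are set to zero.

If $(i,j)\ne(k,l)$, take $a_{kl}=1$. Then $f=0$ and $g=-1$. If $(i,j)=(k,l)$, we
may assume that there is a node $m\in R'\setminus R$. Give weight $1$ to the two
edges joining $m$ to $i$ and $j$. Then $f=K_{ij}$ and
$g=K_{ij}K_{mm}-K_{im}K_{mj}$. The pair $(f,g)$ equals $(0,-1)$ if $m<j$, and
$(1,0)$ if $m>j$.

After exchanging the triples if necessary, $g$ is thus not identically zero on
$\{f=0\}$. By \eqref{eq:key} we have $\tau=-f/\det(K_{jR,jR})$ on $B$. So
$g(b^{\tau(b)})$ is a non-zero rational function of $b$, and it is non-zero
almost everywhere. The volume of the overlap, divided by $\mu$, is given by
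\eqref{eq:exact} with $\psi$ multiplied by the indicator of the second tube.
Whenever $g(b^{\tau(b)})\ne0$, the new integrand is zero for all small
$\lambda$. Dominated convergence finishes the proof.
\end{proof}

\section{Graphs that are not complete}
\label{sec:other}

When edges are missing, adding $u_j$ to $u_i$ may take us out of the model. We
can compensate with the rows $u_r$ for $r\in R$, since adding these to $u_i$
does not affect $f$. The hypothesis and the smoothness assertion in the next
theorem are those of \cite[Theorem 1]{Draisma}.

\begin{thm}
\label{thm:general}
Let $G$ be a DAG with an edge $i\to j$. Suppose that $i\to s$ is an edge for
every descendant $s$ of $j$ that lies in $S$. Then both conclusions of
Theorem~\ref{thm:main} hold for the triple $(i,j,S)$.
\end{thm}

\begin{proof}
Let $D$ be the set of proper descendants of $j$. Start with $u_j$ and go through
the nodes $r\in R\cap D$ in increasing order, each time subtracting the multiple
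of $u_r$ that clears entry $r$. The row $u_r$ is supported in $D$ and begins
with a $1$ in position $r$, so cleared entries stay zero. We end with a vector
\[
z\,\in\,u_j+\operatorname{span}\{u_r:r\in R\}
\]
that has $z_j=1$ and is supported in $\{j\}\cup(S\cap D)$. Its entries are
polynomials in the parameters outside row $i$.

By hypothesis, $z$ is supported on children of $i$. Replacing $u_i$ by $u_i+tz$
thus defines a point $a^t\in\R^E$, with $a^t_{ik}=a_{ik}-tz_k$ for each edge
$i\to k$. Compared with the operation in Section~\ref{sec:sing}, this only adds
multiples of the other rows of $K_{iR,jR}$ to its first row. Hence
\eqref{eq:key} still holds, which proves (a).

Lemma~\ref{lem:coord} also holds with the same proof. Indeed, $z$ does not
depend on row $i$, its entry $z_j$ equals $1$, and its projection orthogonal to
the $u_r$, $r\in R$, is $v_j$. The proof of (b) now applies unchanged.
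\end{proof}

Draisma works with the covariance matrix $\Sigma=K^{-1}$. Since $\det(K)=1$,
Jacobi's formula for complementary minors gives $\det(\Sigma_{iS,jS})=\pm f$ and
$\det(\Sigma_{iS,iS})=\det(K_{jR,jR})$. So his hypersurface is ours, and his
principal minor is the one in \eqref{eq:certificate}.

\section{Discussion}

In statistical terms, the operation \eqref{eq:flow} replaces $X_j$ by
$X_j-tX_i$ and keeps all other variables. This shifts the conditional covariance
of $X_i$ and $X_j$ given $X_S$ by $-t$ times a conditional variance, which is
never zero. A complete DAG has enough edges to absorb the substitution without
any change in the error variances.

There is a well-known counterpart when the entries of $\Sigma$ serve as
coordinates: the derivative of $\det(\Sigma_{iS,jS})$ with respect to
$\Sigma_{ij}$ is $\det(\Sigma_{S,S})$; see for instance \cite{DX}. One could
also reach Theorem~\ref{thm:main}(a) from there, by showing that Cholesky
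factorization is a diffeomorphism and then scaling away the error variances as
in \cite[\S2]{Draisma}. The row operation needs neither step, and it yields the
volumes and Theorem~\ref{thm:general} as well. It gives no information on
singular hypersurfaces, such as those arising from long paths in trees. For
these, the methods of \cite{LUSB} remain the appropriate tool.

\end{document}
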